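\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^2}
\newcommand{\eps}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\pt}{\partial_t}
\newcommand{\hd}{h_{\mathrm d}}
\newcommand{\Hs}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\du}{\dot u}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\dv}{div}
\newcommand{\step}[1]{\smallskip\noindent\textbf{#1}}

\begin{document}

\title[The optimal rate in the limit of long times]{The optimal rate in the limit of long times for spin diffusion in ferromagnetic multilayers}
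\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The spin-diffusion Landau--Lifshitz--Gilbert system (SDLLG) couples the magnetization of a multilayer to a spin accumulation that relaxes on a short time scale $\eps$. Di Fratta, J\"ungel, Praetorius and Slastikov proved weak convergence of subsequences, as $\eps\to0$, to a model with stationary spin accumulation (SLLG). We determine the rate. If the initial magnetization lies in $W^{1,p}$ for some $p>3$, then every weak solution stays within $C\eps$ of the limit in $H^1$, on every compact time interval on which the limit is continuous. The layers may be Lipschitz, the coefficients measurable, and the initial spin accumulation ill prepared. We identify the limit of the error divided by $\eps$ and deduce that the order is optimal. For general finite-energy data and all times, we show that the spin accumulation approaches its stationary value strongly, with an algebraic rate if the current is Lipschitz in time.

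\smallskip
\noindent\emph{Mathematics Subject Classification.} 35B25, 35D30, 35K59, 35Q60.
\end{abstract}
\maketitle

\section{Introduction and physical motivations}

A cell of a magnetic random access memory is a stack of ferromagnetic layers separated by nonmagnetic spacers. A current through the stack becomes spin polarized in one layer and exerts a torque on the next. This mechanism, predicted by \textsc{Slonczewski} \cite{Slo} and \textsc{Berger} \cite{Ber}, is used to write the cell. \textsc{Zhang}, \textsc{Levy} and \textsc{Fert} \cite{ZLF} described the torque through a diffusing spin accumulation. They pointed out that this quantity relaxes within picoseconds, while the magnetization moves within nanoseconds, so that it may be replaced by its steady state. The replacement is attractive in simulations because it permits large time steps \cite{Rug}. This paper is about the size of the error it causes.

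\subsection{The spin-diffusion Landau--Lifshitz--Gilbert equation}
Let $\Om'\subset\R^3$ be the whole stack and $\Om\subset\Om'$ its magnetic part. The unknowns are the magnetization $m:\Om\to\Sp$, extended by zero to $\Om'$, and the spin accumulation $s:\Om'\to\R^3$. In the scaling of \cite{DJPS}, the three-dimensional model of \cite{GW} reads
\begin{align}
\eps\,\pt s&=\dv\mathcal J(\nabla s,m)-\gamma_1s-\gamma_2\,s\times m&&\text{in }\Om'\times\R_+,\label{eq:s}\\
\pt m&=-m\times(\Delta m+\mu_0\hd[m]+j_0s)+\alpha\,m\times\pt m&&\text{in }\Om\times\R_+,\label{eq:m}
\end{align}
with homogeneous Neumann conditions and initial data $(m^*,s^*)$. Here $\hd$ is the demagnetizing field, and
\[
\mathcal J(\nabla s,m)=D_0\big[\nabla s-\beta\beta'(\nabla s\cdot m)\otimes m\big]-\tfrac\beta2\,j_e\otimes m
\]
is the spin current generated by the electric current $j_e$. We have normalized the exchange constant to one. As in \cite{DJPS}, we leave out anisotropy and applied field. The system is called SDLLG for $\eps>0$ and SLLG for $\eps=0$.

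\subsection{Contributions of the present work}
The main theorem of \cite{DJPS} shows that, along a subsequence, the magnetizations $m_\eps$ of weak solutions of SDLLG converge weakly to a solution $m_0$ of SLLG. We strengthen it in three ways.

First, under the same hypotheses, the spin accumulation converges strongly and the limit satisfies the energy inequality (Theorem~\ref{thm:1}). Second, for $m^*\in W^{1,p}$ with $p>3$, we prove
\[
\sup_{0\le t\le T}\|m_\eps(t)-m_0(t)\|_{H^1(\Om)}\le C\eps
\]
for all weak solutions and every $T$ before the first loss of continuity of $m_0$ (Theorem~\ref{thm:2}). No smoothness of the geometry or of the coefficients is needed. Third, we find the limit of $(m_\eps-m_0)/\eps$ and characterize when it vanishes (Theorem~\ref{thm:3}).

There are two main difficulties. In a multilayer, $\nabla m_0$ and $\nabla s_0$ need not be bounded, so the known weak--strong estimates do not apply. We use a relative energy inequality that requires only $\nabla m_0\in L^\infty_tL^p_x$ and an integrable bound on $\|\pt m_0\|_{L^\infty}$. Moreover, $s_\eps$ has an initial layer of size $\sqrt\eps$ in $L^2$ in time, so a direct energy argument gives only the rate $\sqrt\eps$. We subtract from $\pt m_\eps$ its instantaneous response to the layer. The layer then enters only through its norm in $L^1$ in time, which is of order $\eps$.

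\subsection{State of the art}
Weak solutions of the Landau--Lifshitz--Gilbert equation (LLG) exist globally and need not be unique \cite{AS}. Weak solutions of SDLLG were constructed in \cite{GW,AHP}. Local regular solutions on smooth domains are obtained in \cite{CF} for LLG and in \cite{CW} for SDLLG. See \cite{Mel} for LLG with small critical data in the whole space, \cite{PW} for partial regularity of SDLLG, and \cite{Soe} for a high-temperature variant.

The closest earlier work is \cite{DJPS}. Besides the convergence theorem, it proves weak--strong uniqueness for SLLG when the domain, $D_0$ and the strong solution are smooth. Theorem~\ref{thm:2} also removes these smoothness assumptions. We know of no earlier rate for the limit $\eps\to0$.

The comparison of a weak and a regular solution of LLG through the energy inequality is due to \textsc{Dumas} and \textsc{Sueur} \cite{DS}, and was developed in \cite{DIP,DJPS}. Lemma~\ref{lem:rel} is a refinement of that method. We also use Campanato's freezing technique \cite{Gia}, Gr\"oger's proof of Meyers' estimate \cite{Gro}, Lunardi's approach to nonlinear parabolic equations \cite{Lun}, and Angenent's rescaling of time \cite{Ang}.

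\subsection{Outline}
Section~\ref{sec:2} contains the statements. Theorems~\ref{thm:1}, \ref{thm:2} and~\ref{thm:3} are proved in Sections~\ref{sec:3}, \ref{sec:4} and~\ref{sec:5}, respectively.

\subsection{Notation}
We write $\Om_T=\Om\times(0,T)$, $H^1=H^1(\Om)$ and $V=H^1(\Om',\R^3)$. The symbol $\|\cdot\|_r$ denotes the $L^r$ norm, over $\Om'$ for spin fields and over $\Om$ otherwise, and $\|\cdot\|=\|\cdot\|_2$. The bracket $\la\cdot,\cdot\ra$ is the $L^2$ product or the duality extending it. From now on, divergence and Laplacian include the natural boundary condition: $\la\dv Z,\varphi\ra=-\la Z,\nabla\varphi\ra$ for test functions that need not vanish on the boundary. Cross products act on each partial derivative, and repeated derivative indices are summed. Constants never depend on $\eps\in[0,1]$ or on the choice of weak solution.

\section{Statement of main results}\label{sec:2}

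The following hypothesis is in force throughout.

\smallskip
\noindent\textbf{(H1)} \emph{$\Om'\subset\R^3$ is a bounded Lipschitz domain, and $\Om\subset\Om'$ is a finite union of Lipschitz domains with disjoint closures. The constants satisfy $\alpha,j_0>0$, $\mu_0\ge0$ and $0<\beta,\beta'<1$. We have $D_0,\gamma_1,\gamma_2\in L^\infty(\Om')$ with $D_0,\gamma_1\ge\gamma>0$. Finally, $j_e\in L^2_{\rm loc}([0,\infty);H^1)$, $m^*\in H^1(\Om,\Sp)$ and $s^*\in V$.}

\smallskip
Put $\theta=\beta\beta'$ and $A_m=D_0(I-\theta\,m\otimes m)$. Define $L_m:V\to V^*$ and $\ell_{j,m}\in V^*$ by
\begin{align*}
\la L_ms,\varphi\ra&=\int_{\Om'}A_m\partial_is\cdot\partial_i\varphi+\gamma_1s\cdot\varphi+\gamma_2(s\times m)\cdot\varphi,\\
\la\ell_{j,m},\varphi\ra&=\frac\beta2\int_\Om m\cdot(j\cdot\nabla)\varphi-\frac\beta2\int_{\partial\Om\cap\partial\Om'}(j\cdot n)(m\cdot\varphi).
\end{align*}
For $|m|\le1$, the operators $L_m$ are uniformly bounded and coercive, and $\|\ell_{j,m}\|_{V^*}\le C\|j\|_{H^1}$. The stationary spin accumulation is $\Hs[m]:=L_m^{-1}\ell_{j_e,m}$. It depends on time through both $m$ and $j_e$.

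\begin{definition}\label{def:weak}
Let $\eps\ge0$. A pair $(m,s)$ is a \emph{weak solution} on $[0,T]$ if the following hold, with $k:=\mu_0\hd[m]+j_0s$.
\begin{itemize}
\item[(i)] $m\in L^\infty(0,T;H^1(\Om,\Sp))$, $\pt m\in L^2(\Om_T)$ and $m(0)=m^*$.
\item[(ii)] $s\in L^2(0,T;V)$ and $\eps\pt s+L_ms=\ell_{j_e,m}$ in $L^2(0,T;V^*)$. If $\eps>0$, then $s(0)=s^*$.
\item[(iii)] $\la\pt m-\alpha m\times\pt m+m\times k,\varphi\ra=\la m\times\nabla m,\nabla\varphi\ra$ for a.e.\ $t$ and all $\varphi\in H^1$.
\item[(iv)] For a.e.\ $t$, and hence for every $t\in[0,T]$,
\begin{equation}\label{eq:EI}
\tfrac12\|\nabla m(t)\|^2+\alpha\int_0^t\|\pt m\|^2\le\tfrac12\|\nabla m^*\|^2+\int_0^t\la k,\pt m\ra .
\end{equation}
\end{itemize}
It is \emph{global} if this is true for every $T>0$.
\end{definition}

This is the notion used in \cite{DJPS}, with the multilayer boundary term of \cite{AHP}. We need two equivalent forms of (iii), both with test functions in $H^1\cap L^\infty$. Replacing $\varphi$ by $m\times\varphi$ gives
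\begin{equation}\label{eq:G}
\la\alpha\pt m+m\times\pt m,\varphi\ra+\la\nabla m,\nabla\varphi\ra=\la k+\Lambda_mm,\varphi\ra,\qquad\Lambda_m:=|\nabla m|^2-m\cdot k,
\end{equation}
and testing \eqref{eq:G} with $\varphi\times m$ returns (iii). The invertible substitution $\varphi\mapsto\alpha\varphi+m\times\varphi$ turns \eqref{eq:G} into
\begin{equation}\label{eq:LL}
\pt m=\frac{\alpha\Delta m+\alpha|\nabla m|^2m-\dv(m\times\nabla m)}{1+\alpha^2}+G(m)k,\quad G(m)k:=-\frac{m\times k+\alpha\,m\times(m\times k)}{1+\alpha^2}.
\end{equation}
We denote by $F(t,m)$ the right-hand side of \eqref{eq:LL} with $k=\mu_0\hd[m]+j_0\Hs[m]$. Thus SLLG reads $\pt m=F(t,m)$.

\begin{theorem}\label{thm:1}
Let $(m_\eps,s_\eps)$, $0<\eps\le1$, be global weak solutions of SDLLG. For every $T>0$,
\[
s_\eps-\Hs[m_\eps]\to0\quad\text{strongly in }L^2(0,T;V)\text{ as }\eps\to0 .
\]
Every sequence $\eps\to0$ has a subsequence along which, for all $T$, $m_\eps\rightharpoonup m_0$ in $H^1(\Om_T)$ and $s_\eps\to\Hs[m_0]$ in $L^2(0,T;V)$. The limit is a global weak solution of SLLG; in particular, it satisfies \eqref{eq:EI}. If $j_e$ is locally Lipschitz in time with values in $H^1$, then
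\[
\|s_\eps-\Hs[m_\eps]\|_{L^2(0,T;V)}\le C\eps^\kappa,
\]
where $\kappa\in(0,\frac12]$ depends only on $\Om'$ and the bounds on the coefficients.
\end{theorem}

Our main result is the following.

\begin{theorem}\label{thm:2}
Assume in addition that $m^*\in W^{1,p}(\Om)$ for some $p>3$ and that $j_e\in C^2([0,\infty);H^1)$. Then there are $T^*\in(0,\infty]$ and a continuous map $m_0:\overline\Om\times[0,T^*)\to\Sp$ with the following properties, where $s_0:=\Hs[m_0]$.
\begin{itemize}
\item[(i)] For every $T<T^*$, $(m_0,s_0)$ is the unique weak solution of SLLG on $[0,T]$.
\item[(ii)] For every $T<T^*$ there is $C$ such that, for all $\eps\in(0,1]$, every weak solution $(m_\eps,s_\eps)$ of SDLLG on $[0,T]$ satisfies
\begin{align}
\sup_{0\le t\le T}\|m_\eps(t)-m_0(t)\|_{H^1}+\|s_\eps-s_0\|_{L^1(0,T;V)}&\le C\eps,\label{eq:rate}\\
\|\pt m_\eps-\pt m_0\|_{L^2(\Om_T)}+\|s_\eps-s_0\|_{L^2(0,T;V)}&\le C\sqrt\eps.\label{eq:rate2}
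\end{align}
\item[(iii)] If $T^*<\infty$, then $m_0$ is not uniformly continuous on $\Om\times[0,T^*)$.
\end{itemize}
\end{theorem}

By (i) and (iii), the estimates hold on $[0,T]$ as soon as some weak solution of SLLG is continuous on $\overline\Om\times[0,T]$. To describe the leading term of the error, let $F'(t)$ be the derivative of $F(t,\cdot)$ at $m_0(t)$.

\begin{theorem}\label{thm:3}
In the setting of Theorem~\ref{thm:2}, let $T<T^*$. Then $(m_\eps-m_0)/\eps\to m_1$ strongly in $L^2(\Om_T)$ and weakly-$*$ in $L^\infty(0,T;H^1)$, where $m_1$ is the unique solution in $L^2(0,T;H^1)$ of
\begin{equation}\label{eq:m1}
\pt m_1=F'(t)m_1-j_0G(m_0)L_{m_0}^{-1}\pt s_0,\qquad m_1(0)=j_0G(m^*)L_{m^*}^{-1}\big(s^*-s_0(0)\big).
\end{equation}
One has $m_1=0$ if and only if
\begin{equation}\label{eq:zero}
m^*\times L_{m^*}^{-1}\big(s^*-s_0(0)\big)=0\ \text{ in }\Om\qquad\text{and}\qquad m_0\times L_{m_0}^{-1}\pt s_0=0\ \text{ in }\Om_T .
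\end{equation}
Moreover:
\begin{itemize}
\item[(a)] for any $m^*$ and $j_e$, $m_1\ne0$ for all $s^*$ outside a proper closed affine subspace of $V$;
\item[(b)] in every multilayer there are smooth $m^*$ and $j_e$ for which $m_1\ne0$ even when $s^*=s_0(0)$.
\end{itemize}
In these cases the error in the magnetization is exactly of order $\eps$.
\end{theorem}

\begin{remark}
Theorem~\ref{thm:2} cannot extend to $p<3$. Take $\mu_0=0$, $j_e=0$ and $s^*=0$. Then every weak solution of LLG, paired with $s=0$, solves SDLLG for every $\eps$. In the nonuniqueness example of \cite{AS}, adapted from \cite{Cor}, $\Om$ is a ball and $m^*$ is homogeneous of degree zero, so $m^*\in W^{1,p}$ for all $p<3$. Alternating between two solutions gives a family without a limit. We do not treat the endpoint $p=3$, and beyond $T^*$ we prove only Theorem~\ref{thm:1}.
\end{remark}

We shall use the following known facts.

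\smallskip
\noindent\textbf{(P1)} The linear operator $\hd$ is bounded on $L^r(\Om)$ for $1<r<\infty$ \cite{Pra}.

\smallskip
\noindent\textbf{(P2)} On a bounded Lipschitz domain in $\R^3$, the operator $1-\Delta:W^{1,p}\to(W^{1,p'})^*$ is an isomorphism for $2\le p<p_*$, where $p_*>3$ depends on the domain \cite{FMM,Zan}.

\smallskip
\noindent\textbf{(P3)} For such $p$ and every $\vartheta<\pi$, if $|\arg\lambda|\le\vartheta$ and $|\lambda|$ is large, then
\[
|\lambda|\,\|z\|_{(W^{1,p'})^*}+\|z\|_{W^{1,p}}\le C\|(\lambda-\Delta)z\|_{(W^{1,p'})^*}.
\]
Indeed, the Neumann heat semigroup has Gaussian bounds, so it is holomorphic of angle $\pi/2$ on $L^p$ \cite{Ouh}. The resolvent bound is transferred by the isomorphism $(1-\Delta)^{1/2}:L^p\to(W^{1,p'})^*$ \cite[Theorem~5.1]{ABHR}, and (P2) gives the $W^{1,p}$ bound.

\smallskip
\noindent\textbf{(P4)} For a Banach space $Z$ and $\delta\le1$, let $\cC_\delta(Z)$ consist of the $f\in C([0,\delta];Z)$ with finite norm
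\[
\sup_t\|f(t)\|_Z+\sup_{0<t'<t\le\delta}\Big(\frac{t'}{t-t'}\Big)^{1/2}\|f(t)-f(t')\|_Z .
\]
Let $\cA$ be sectorial in $X$ with dense domain $Y$. For $x\in Y$ and $f\in\cC_\delta(X)$, the problem $z'=\cA z+f$, $z(0)=x$ has a unique solution in $\cC_\delta(Y)\cap C^1([0,\delta];X)$, and $\|z\|_{\cC_\delta(Y)}\le M(\|x\|_Y+\|f\|_{\cC_\delta(X)})$ \cite[Theorem~4.3.5]{Lun}. Extending $f$ by a constant shows that $M$ can be taken independent of $\delta$.

\section{From SDLLG to SLLG: proof of Theorem~\ref{thm:1}}\label{sec:3}

\step{Step 1 (Compactness).}
Testing the spin equation with $s_\eps$ bounds $s_\eps$ in $L^2(0,T;V)$ for every $T$. By \eqref{eq:EI} and Young's inequality, $m_\eps$ is then bounded in $L^\infty(0,T;H^1)\cap H^1(\Om_T)$. Along a subsequence and for all $T$, we have $m_\eps\to m_0$ in $C([0,T];L^2)$ and weakly in $H^1(\Om_T)$, and $m_\eps(t)\rightharpoonup m_0(t)$ in $H^1$ for each $t$. The traces converge in $L^2$ because
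\begin{equation}\label{eq:trace}
\|v\|_{L^2(\partial\Om)}^2\le C\|v\|\,\|v\|_{H^1}.
\end{equation}
For sphere-valued $m,u$ we have $|A_m-A_u|\le C|m-u|$ and
\begin{equation}\label{eq:Hdiff}
\Hs[m]-\Hs[u]=L_m^{-1}\big(\ell_{j_e,m-u}-(L_m-L_u)\Hs[u]\big).
\end{equation}
Taking $u=m_0$, dominated convergence gives $\Hs[m_\eps]\to\Hs[m_0]$ in $L^2(0,T;V)$ for all $T$.

\step{Step 2 (Strong convergence of the spin accumulation).}
Let $z=\Hs[m_\eps]$, $\bar z(t)=\eps^{-1}\int_t^{t+\eps}z$ and $d=s_\eps-\bar z$. Then
\[
\eps\pt d+L_{m_\eps}d=L_{m_\eps}(z-\bar z)-\big(z(\cdot+\eps)-z\big).
\]
Test with $d$ and use $\eps\|\bar z(0)\|^2\le\int_0^\eps\|z\|^2$. This gives
\begin{equation}\label{eq:transl}
\|s_\eps-z\|_{L^2(0,T;V)}\le C\Big(\sqrt\eps+\|z\|_{L^2(0,\eps;V)}+\sup_{0<\tau\le\eps}\|z(\cdot+\tau)-z\|_{L^2(0,T;V)}\Big).
\end{equation}
Along the subsequence of Step 1, $z$ converges in $L^2(0,T+1;V)$, so the right-hand side tends to zero. Every sequence has such a subsequence, and the first assertion follows.

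Along the subsequence, the fields $k$ now converge strongly in $L^2(\Om_T)$. We can therefore pass to the limit in Definition~\ref{def:weak}(iii) and on the right of \eqref{eq:EI}. The left of \eqref{eq:EI} is weakly lower semicontinuous. Hence the limit is a weak solution.

\step{Step 3 (The rate).}
We first recall Gr\"oger's argument \cite{Gro}. Let $\Pi$ be the orthogonal projection of $L^2(\Om';\R^3\times\R^{3\times3})$ onto $\{(\varphi,\nabla\varphi):\varphi\in V\}$. By (P2) and interpolation, its norm on $L^q$ tends to $1$ as $q\downarrow2$. Let $\mathcal M$ be multiplication by $\operatorname{diag}(\gamma_1,A_{m_\eps})$ and let $K=\max(\|D_0\|_\infty,\|\gamma_1\|_\infty)$. Pointwise, $|I-\mathcal M/K|\le1-\gamma(1-\theta)/K$. So $\Pi(I-\mathcal M/K)$ is a strict contraction on $L^2$ and on $L^q$, for a fixed $q\in(2,4]$.

The functional $\ell_{j_e,m_\eps}-\gamma_2z\times m_\eps$ is bounded in $(W^{1,q'}(\Om'))^*$, since $j_e\in L^6(\Om)\cap L^4(\partial\Om)$ and $z\in L^6(\Om')$. Represent it by a field $\Phi\in L^q$. Then $Z=(z,\nabla z)$ solves $Z=\Pi(I-\mathcal M/K)Z+\Pi\Phi/K$. Thus $\|z(t)\|_{W^{1,q}(\Om')}\le C$ for $t\le T+1$.

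Put $\kappa=1-2/q$ and $v=m_\eps(t+\tau)-m_\eps(t)$. By \eqref{eq:Hdiff}, H\"older's inequality, $|v|\le2$ and \eqref{eq:trace},
\[
\|z(t+\tau)-z(t)\|_V\le C\big(\tau+\|v\|_{2/\kappa}+\|v\|_{L^2(\partial\Om)}\big)\le C\big(\tau+\|v\|^\kappa\big).
\]
Since $\int_0^T\|v\|^2\,dt\le C\tau^2$, the right-hand side of \eqref{eq:transl} is at most $C\eps^\kappa$. \qed

\section{The rate of convergence (proof of Theorem~\ref{thm:2})}\label{sec:4}

We lower $p$ so that $3<p<4$ and (P2) holds on every component of $\Om$. Set
\[
Y=W^{1,p}(\Om),\qquad X=W^{1,p'}(\Om)^*,\qquad\eta=1-3/p>0 .
\]
By Sobolev's embedding, elements of $Y$ are multipliers of $Y$ and of $X$, and the embeddings $Y\subset C(\overline\Om)$ and $L^{p/2}\subset X$ are compact. Since $2p/(p-2)<6$, every $u$ in a bounded subset of $Y$ satisfies
\begin{equation}\label{eq:small}
\|\zeta\nabla u\|\le\delta\|\nabla\zeta\|+C_\delta\|\zeta\|\qquad(\zeta\in H^1,\ \delta>0).
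\end{equation}

\subsection{A regularity result}
In place of a bound on the gradient of the spin accumulation, we use
\[
N(z):=\|z\|_\infty+\sup\big\{\|\zeta\nabla z\|_{L^2(\Om)}:\ \|\zeta\|_{H^1}\le1\big\}.
\]
H\"older's inequality and the trace theorem give, for sphere-valued $m,u\in H^1$,
\begin{equation}\label{eq:Lip}
\|\ell_{j,m-u}-(L_m-L_u)z\|_{V^*}\le C\big(\|j\|_{H^1}+N(z)\big)\|m-u\|_{H^1}.
\end{equation}

\begin{lemma}\label{lem:spin}
Let $u\in C(\overline\Om,\Sp)$ have modulus of continuity $\omega$. Suppose that $L_uz=\ell_{j,u}+f$ with $j\in H^1$ and $f\in L^2(\Om')$. Then $\|z\|_V+N(z)\le C(\|j\|_{H^1}+\|f\|)$, where $C$ depends on $u$ only through $\omega$.
\end{lemma}

\begin{proof}
By linearity assume $\|j\|_{H^1}+\|f\|\le1$. Then $\|z\|_V\le C$. Fix a small ball $B_R$ centered in $\overline{\Om'}$, and let $V_R$ consist of the $\varphi\in V$ that vanish outside $B_R$. For $\varphi\in V_R$ we have $\|\varphi\|_V\le C\|\nabla\varphi\|$. H\"older's inequality, with $j\in L^6(\Om)\cap L^4(\partial\Om)$ and $\varphi\in L^6(\Om')\cap L^4(\partial\Om)$, yields
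\[
|\la\ell_{j,u}+f-\gamma_1z-\gamma_2z\times u,\varphi\ra|\le CR\|\nabla\varphi\|.
\]
Let $c$ be a value of $u$ on $\Om\cap B_R$, or any unit vector if this set is empty. Put $A^0=D_0(I-\theta\chi_\Om\,c\otimes c)$. Let $y\in z+V_R$ solve $\int A^0\partial_iy\cdot\partial_i\varphi=0$ for all $\varphi\in V_R$. With $\Phi(\varrho)=\int_{\Om'\cap B_\varrho}|\nabla z|^2$, testing with $z-y$ gives
\[
\|\nabla(z-y)\|^2\le C\omega(2R)^2\Phi(R)+CR^2 .
\]
In an orthonormal basis containing $c$, the matrix $A^0(x)$ is diagonal for all $x$, on both sides of the interface. So each component of $y$ solves a scalar uniformly elliptic equation with the natural boundary condition. Near $\partial\Om'$ we flatten the boundary and reflect evenly. The De Giorgi--Nash theorem and Caccioppoli's inequality then give a fixed $\nu\in(0,1)$ with
\[
\int_{\Om'\cap B_\varrho}|\nabla y|^2\le C(\varrho/R)^{1+\nu}\int_{\Om'\cap B_R}|\nabla y|^2\qquad(\varrho\le R).
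\]
Consequently $\Phi(\varrho)\le C\big((\varrho/R)^{1+\nu}+\omega(2R)^2\big)\Phi(R)+CR^2$. The iteration lemma \cite[Ch.~III, Lemma~2.1]{Gia} gives $\Phi(\varrho)\le C\varrho^{1+\nu/2}$. By Morrey's growth theorem $z$ is H\"older continuous, and $\|z\|_\infty\le C$.

Now let $\zeta\in H^1$. Extend it to $H^1(\Om')$; by truncation we may assume it is bounded. Testing the equation with $\zeta^2z$ and using Young's inequality,
\[
\int_{\Om'}\zeta^2|\nabla z|^2\le C\int_{\Om'}\big(|\nabla\zeta|^2+(1+|f|)\zeta^2\big)+C\int_\Om|j|^2\zeta^2+C\int_{\partial\Om}|j|\zeta^2\le C\|\zeta\|_{H^1}^2.\qedhere
\]
\end{proof}

\subsection{Regular solutions of SLLG}
We call $u\in C([0,T];Y)$ a \emph{regular solution} if $|u|=1$, $u$ is locally Lipschitz from $(0,T]$ to $Y$, the function $t\|\du(t)\|_Y$ is bounded, and $\du=F(t,u)$ in $X$. Here $\du=\pt u$. Other initial times are treated by translation.

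For such $u$, put $s_0=\Hs[u]$ and $h=\mu_0\hd[u]+j_0s_0$. Then \eqref{eq:G} holds for $(u,h)$. Testing it with $\du$ gives equality in \eqref{eq:EI}, starting from any initial time. In particular $\du\in L^2(\Om_T)$, and $(u,s_0)$ is a weak solution.

Compare the value $z(x)$ with the average of $z$ against a bump function supported in $\Om\cap B_\varrho(x)$. For small $\varrho$, this gives $\|z\|_\infty\le C(\varrho^\eta\|z\|_Y+\varrho^{\eta-2}\|z\|_X)$. Apply this to $\du(t)$, which is bounded in $X$, with $\varrho$ a small multiple of $\sqrt t$. Together with Lemma~\ref{lem:spin}, (P1) and \eqref{eq:Hdiff}, we obtain
\begin{equation}\label{eq:reg}
\|\du(t)\|_\infty+\|\pt s_0(t)\|_V\le Ct^{\eta/2-1},\qquad\|u(t)\|_Y+\|h(t)\|_6+N(s_0(t))\le C .
\end{equation}

\begin{lemma}\label{lem:ex}
Let $t_*\ge0$ and let $u_*\in Y$ be sphere-valued. There are $\delta,\varrho>0$ with the following property. If $t_0\ge0$, $x\in Y$ is sphere-valued, and $|t_0-t_*|+\|x-u_*\|_Y<\varrho$, then there is a regular solution on $[t_0,t_0+\delta]$ with $u(t_0)=x$.
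\end{lemma}

\begin{proof}
On the open set $\{u\in Y:\theta\|u\|_\infty^2<1\}$, the operator $L_u$ is coercive and depends polynomially on $u$. Hence $F$ is a $C^2$ map of $(t,u)$ into $X$. Let $\cA=\partial_uF(t_*,u_*)$.

\step{Step 1 ($\cA$ is sectorial).}
We have $\cA=B\Delta+\mathcal K$, where $Bz=(\alpha z-u_*\times z)/(1+\alpha^2)$. The operator $\mathcal K:Y\to X$ is compact, since each of its terms is either bounded from $Y$ to $L^{p/2}$ or bounded from $L^\infty$ to $X$.

After complexification, $B=\sum_{l=1}^3b_lP_l$. The eigenvalues $b_l$ are $\alpha/(1+\alpha^2)$ and $(\alpha\pm i)/(1+\alpha^2)$. The spectral projections $P_l$ are polynomials in $u_*$, so their entries lie in $Y$. The commutator
\[
\Delta(P_lz)-P_l\Delta z=\partial_iP_l\,\partial_iz+\dv\big((\nabla P_l)z\big)
\]
is compact from $Y$ to $X$ for the same reason as $\mathcal K$. Therefore
\[
(\lambda-b_l\Delta)(P_lz)=P_l(\lambda-\cA)z+\mathcal K_lz
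\]
with compact $\mathcal K_l:Y\to X$. In particular $\|\mathcal K_lz\|_X\le\delta'\|z\|_Y+C_{\delta'}\|z\|_X$ for every $\delta'>0$. As $|\arg b_l|<\pi/2$, we may apply (P3) and sum over $l$. For large $\operatorname{Re}\lambda$ this gives
\[
|\lambda|\|z\|_X+\|z\|_Y\le C\|(\lambda-\cA)z\|_X .
\]
Also, $\lambda-\cA$ is a compact perturbation of the isomorphism $B(1-\Delta)$, so it is bijective for these $\lambda$. Thus $\cA$ is sectorial with domain $Y$.

\step{Step 2 (Fixed point).}
For $\lambda\in[1-\varrho,1]$ consider
\begin{equation}\label{eq:lam}
u'=\lambda F(t_0+\lambda t,u),\qquad u(0)=x .
\end{equation}
Let $\Psi(u)$ be the solution of $z'=\cA z+\lambda F(t_0+\lambda t,u)-\cA u$, $z(0)=x$. Let $\mathcal B$ be the closed ball of radius $R$ about $u_*$ in $\cC_\delta(Y)$. For $u\in\mathcal B$, the function $t\mapsto\lambda\partial_uF(t_0+\lambda t,u(t))-\cA$ has norm at most $C(R+\varrho+\delta)$ in $\cC_\delta(\mathcal L(Y,X))$. The $\cC_\delta$ norms are submultiplicative. By (P4), $\Psi$ is therefore $\frac12$-Lipschitz on $\mathcal B$ if $R,\varrho,\delta$ are small. Moreover, with $f_*=F(t_*,u_*)$,
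\[
\|\Psi(u_*)-u_*\|_{\cC_\delta(Y)}\le C(\varrho+\delta)+\Big\|\int_0^{\,\cdot}e^{\tau\cA}f_*\,d\tau\Big\|_{\cC_\delta(Y)}.
\]
The last term tends to zero with $\delta$. This is clear for $f_*\in Y$, and follows in general from (P4) and density. Fixing $R$ and then reducing $\varrho$ and $\delta$, we get a unique solution $u_\lambda\in\mathcal B$ of \eqref{eq:lam}.

Since $F$ is $C^2$, the contraction is Lipschitz in $\lambda$, and $\|u_\lambda-u_1\|_{\cC_\delta(Y)}\le C(1-\lambda)$. The function $u_1(\lambda\,\cdot)$ also lies in $\mathcal B$ and solves \eqref{eq:lam}, so it equals $u_\lambda$. Hence $\|u_1(\lambda t)-u_1(t)\|_Y\le C(1-\lambda)$. This gives the local Lipschitz property and $t\|\du_1\|_Y\le C$.

\step{Step 3 (The constraint).}
By \eqref{eq:LL}, the function $\xi=|u_1|^2-1$ solves
\[
(1+\alpha^2)\pt\xi=\alpha\Delta\xi+2\alpha|\nabla u_1|^2\xi,\qquad\xi(0)=0 .
\]
Testing with $\xi$, and using \eqref{eq:small} and Gronwall's lemma, gives $\xi=0$.
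\end{proof}

\subsection{The relative energy estimate}
In the next lemma the difference of the two fields is split into two parts. Only the part $\rho$ is measured in $L^2$ in time.

\begin{lemma}\label{lem:rel}
Let $u$ be a regular solution on $[0,T]$ with $u(0)=m^*$. Let $m$ satisfy {\rm(i), (iii), (iv)} of Definition~\ref{def:weak} with a field
\[
k=h+e+\rho,\qquad e\in L^2(0,T;H^1\cap L^\infty),\quad\rho\in L^2(\Om_T).
\]
Put $v=m-u$, $g=G(m)e$ and $w=\pt v-g$, and let $y(t)=\sup_{\tau\le t}\|v(\tau)\|_{H^1}^2+\int_0^t\|w\|^2$. Then
\[
y(t)\le C\Big(\|e\|_{L^1(0,T;H^1)}^2+\int_0^t\|\rho\|^2+\int_0^t\big(\tau^{\eta/2-1}+\|e\|_\infty\big)y\,d\tau\Big),
\]
where $C$ does not depend on $m$, $e$ or $\rho$.
\end{lemma}

\begin{proof}
Write $\Lambda_u=|\nabla u|^2-u\cdot h$. Subtracting the two equations \eqref{eq:G}, we get for $\varphi\in H^1\cap L^\infty$
\begin{equation}\label{eq:D}
\la\alpha\pt v+m\times\pt v+v\times\du,\varphi\ra+\la\nabla v,\nabla\varphi\ra=\la e+\rho+\Lambda_mm-\Lambda_uu,\varphi\ra .
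\end{equation}
The constraints $|m|=|u|=1$ imply
\begin{equation}\label{eq:con}
u\cdot m=1-\tfrac12|v|^2,\qquad m\cdot\du=v\cdot\du=-m\cdot\pt v,\qquad u\cdot\pt m=-v\cdot\pt m .
\end{equation}

\step{Step 1 (The relative energy).}
Let $\cT=h-(u\cdot h)u-\alpha\du-u\times\du\in L^2(\Om_T)$. By \eqref{eq:G},
\begin{equation}\label{eq:T}
\la\cT,\varphi\ra=\la\nabla u,\nabla\varphi\ra-\int_\Om|\nabla u|^2\,u\cdot\varphi\qquad(\varphi\in H^1).
\end{equation}
This shows that $\cT$, with values in $(H^1)^*$, is continuous on $[0,T]$ and locally Lipschitz on $(0,T]$. By \eqref{eq:con},
\[
Q:=\tfrac12\|\nabla v\|^2-\tfrac12\int_\Om|\nabla u|^2|v|^2=\tfrac12\|\nabla m\|^2+R,\qquad R:=-\tfrac12\|\nabla u\|^2-\la\cT,m\ra .
\]
Since $m$ is weakly continuous in $H^1$, the function $R$ is continuous, with $R(0)=-\frac12\|\nabla m^*\|^2$. Mollifying $m$ in time justifies the product rule $\la\cT,m\ra'=\la\pt\cT,m\ra+\la\cT,\pt m\ra$ on $(0,T)$. We compute $\pt\cT$ from \eqref{eq:T} and use \eqref{eq:con} to find
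\[
R'=-\la\nabla v,\nabla\du\ra-\la\cT,\pt m\ra+\int_\Om|\nabla u|^2\,v\cdot\du-\int_\Om|v|^2\,\nabla u:\nabla\du .
\]
The energy inequality \eqref{eq:EI} now gives
\begin{equation}\label{eq:QJ}
Q(t)\le\lim_{t'\downarrow0}\int_{t'}^tJ,\qquad J:=\la k,\pt m\ra-\alpha\|\pt m\|^2+R' .
\end{equation}
Taking $\varphi=\du$ in \eqref{eq:D} shows
\[
\la\nabla v,\nabla\du\ra=-\la\alpha\pt v+m\times\pt v,\du\ra+\la e+\rho,\du\ra+\int_\Om\Lambda_m\,v\cdot\du .
\]
Insert this and the definition of $\cT$ into $J$. Using \eqref{eq:con}, we arrive at
\begin{equation}\label{eq:J1}
J=-\alpha\|\pt v\|^2+\la e+\rho-v\times\du-(u\cdot h)v,\pt v\ra-\int_\Om(\Lambda_m-\Lambda_u)\,v\cdot\du-\int_\Om|v|^2\,\nabla u:\nabla\du .
\end{equation}

\step{Step 2 (The corrector).}
The field $g$ belongs to $H^1\cap L^\infty$ for a.e.\ $t$, and it satisfies
\begin{gather*}
m\cdot g=0,\qquad\alpha g+m\times g=e-(m\cdot e)m,\qquad e\cdot g=\alpha|g|^2,\\
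|g|\le|e|,\qquad|\nabla g|\le C\big(|\nabla e|+|e||\nabla u|+|e||\nabla v|\big).
\end{gather*}
Take $\varphi=g$ in \eqref{eq:D}. Since $u\cdot g=-v\cdot g$ and $\alpha g-m\times g=2\alpha g-e+(m\cdot e)m$, we obtain
\[
0=\la\pt v,2\alpha g-e\ra-\int_\Om(m\cdot e)(v\cdot\du)-\alpha\|g\|^2+\la v\times\du-\rho,g\ra+\la\nabla v,\nabla g\ra-\int_\Om\Lambda_u\,v\cdot g .
\]
Add this to \eqref{eq:J1} and use $\Lambda_m-\Lambda_u=|\nabla v|^2+2\nabla u:\nabla v-m\cdot(e+\rho)-v\cdot h$. The term $\la e,\pt v\ra$ cancels, and
\begin{equation}\label{eq:J2}
\begin{aligned}
J={}&-\alpha\|w\|^2+\la\rho-v\times\du-(u\cdot h)v,w\ra+\la\nabla v,\nabla g\ra-\int_\Om|\nabla u|^2\,v\cdot g\\
&-\int_\Om\big(|\nabla v|^2+2\nabla u:\nabla v-m\cdot\rho-v\cdot h\big)(v\cdot\du)-\int_\Om|v|^2\,\nabla u:\nabla\du .
\end{aligned}
\end{equation}

\step{Step 3 (Estimates).}
For scalar $\zeta\in H^1\cap L^\infty$, test \eqref{eq:G} for $u$ with $\zeta^2\du$. Since $\nabla u$ and $h$ are bounded in $L^3$,
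\begin{equation}\label{eq:LE}
\Big|\alpha\|\zeta\du\|^2+\int_\Om\zeta^2\,\nabla u:\nabla\du\Big|=\Big|\int_\Om\zeta^2h\cdot\du-2\zeta\,\partial_i\zeta\,\partial_iu\cdot\du\Big|\le C\|\du\|_\infty\|\zeta\|_{H^1}^2 .
\end{equation}
With $\zeta=|v|$, this controls the last term of \eqref{eq:J2}. For the other terms we use $|v|\le2$, $H^1\subset L^6$, the bounds on $g$, and Young's inequality. The result is
\begin{equation}\label{eq:J3}
J\le-\tfrac\alpha2\|w\|^2+C\Big(\|\rho\|^2+\big\||v|\du\big\|^2+\|e\|_{H^1}\|v\|_{H^1}+\big(1+\|\du\|_\infty+\|e\|_\infty\big)\|v\|_{H^1}^2\Big).
\end{equation}
It remains to bound $\||v|\du\|$. Let $E=\|e\|_{L^1(0,T;H^1)}$ and $\zeta(x)=\int_0^T|e(x,t)|\,dt$. Then $\zeta$ is bounded, $\|\zeta\|_{H^1}\le E$, and $|v(t)|\le\big|\int_0^tw\big|+\zeta$. As $\zeta$ does not depend on time, integrating \eqref{eq:LE} and using \eqref{eq:reg} gives
\[
\alpha\int_0^T\|\zeta\du\|^2\le\tfrac12\|\zeta\nabla m^*\|^2+CE^2\le CE^2 .
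\]
Therefore, by \eqref{eq:reg} again,
\[
\int_0^t\big\||v|\du\big\|^2\le CE^2+2\int_0^t\tau\|\du\|_\infty^2\,y\,d\tau\le CE^2+C\int_0^t\tau^{\eta/2-1}y\,d\tau .
\]
Finally, \eqref{eq:small} gives $Q\ge\frac14\|\nabla v\|^2-C\|v\|^2$, and for every $\delta>0$
\[
\|v(t)\|^2=2\int_0^t\la v,w+g\ra\le\delta\int_0^t\|w\|^2+C_\delta\int_0^ty+2E\sqrt{y(t)} .
\]
Combine these bounds with \eqref{eq:QJ} and \eqref{eq:J3}, take the supremum in time, and absorb $E\sqrt{y(t)}$ by Young's inequality.
\end{proof}

\subsection{The initial layer}
Let $u$ be a regular solution on $[0,T]$ and let $0<\eps\le1$. Let $\sigma$ be the solution of the linear problem
\[
\eps\pt\sigma+L_u\sigma=\ell_{j_e,u},\qquad\sigma(0)=s^* .
\]

\begin{lemma}\label{lem:layer}
The difference $d=\sigma-s_0$ satisfies
\[
\sup_t\|d\|\le C,\qquad\int_0^T\|d\|_V\le C\eps,\qquad\int_0^T\big(\|d\|_V^2+N(d)^2\big)\le C\eps .
\]
\end{lemma}

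\begin{proof}
We have $\eps\pt d+L_ud=-\eps\pt s_0$, and $\pt s_0\in L^1(0,T;V)$ by \eqref{eq:reg}. Test with $d$ and divide by $(\|d\|^2+\delta^2)^{1/2}$. Since $\|d\|\le\|d\|_V$,
\[
\eps\frac{d}{dt}\big(\|d\|^2+\delta^2\big)^{1/2}+\frac{c\,\|d\|_V^2}{(\|d\|_V^2+\delta^2)^{1/2}}\le\eps\|\pt s_0\|.
\]
Integrating and letting $\delta\to0$ proves the first two bounds. They imply $\int_0^T\|d\|^2\le C\eps$.

For the third bound, write $L_ud=S_ud+\gamma_2d\times u$, where $S_u$ is symmetric and coercive. We perform the next computation for Galerkin approximations of $\sigma$ whose initial values converge to $s^*$ in $V$, and omit the index. Testing $\eps\pt\sigma+L_ud=0$ with $\pt\sigma=\pt d+\pt s_0$ gives
\begin{align*}
\eps\|\pt\sigma\|^2+\tfrac12\frac d{dt}\la S_ud,d\ra&=\tfrac12\la(\pt S_u)d,d\ra-\la S_ud,\pt s_0\ra-\la\gamma_2d\times u,\pt\sigma\ra\\
&\le Ct^{\eta/2-1}\big(1+\|d\|_V^2\big)+\tfrac\eps2\|\pt\sigma\|^2+C\eps^{-1}\|d\|^2 .
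\end{align*}
Apply Gronwall's lemma and pass to the Galerkin limit, which is strong in $L^2(0,T;L^2)$. We obtain
\[
\eps\int_0^T\|\pt\sigma\|^2\le C\Big(1+\eps^{-1}\int_0^T\|d\|^2\Big)\le C .
\]
Lemma~\ref{lem:spin}, applied to $L_ud=-\eps\pt\sigma$, gives $\|d\|_V+N(d)\le C\eps\|\pt\sigma\|$. The third bound follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:2}, parts (i) and (ii)}\label{sec:main}
Let $u$ be a regular solution on $[0,T]$ with $u(0)=m^*$. Let $(m,s)$ be any weak solution on $[0,T]$ with $0\le\eps\le1$. If $\eps=0$, set $\sigma=s_0$ and $d=0$. The remainder $r=s-\sigma$ solves
\begin{equation}\label{eq:r}
\eps\pt r+L_mr=\ell_{j_e,v}-(L_m-L_u)\sigma,\qquad v=m-u,
\end{equation}
with $r(0)=0$ if $\eps>0$. Testing with $r$ and using \eqref{eq:Lip} and \eqref{eq:reg},
\begin{equation}\label{eq:rest}
\int_0^t\|r\|_V^2\le C\int_0^t\big(1+N(d)^2\big)\|v\|_{H^1}^2 .
\end{equation}
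Apply Lemma~\ref{lem:rel} with $e=j_0d$ and $\rho=j_0r+\mu_0\hd[v]$. By Lemma~\ref{lem:layer} and \eqref{eq:rest},
\[
y(t)\le C\eps^2+C\int_0^t\big(\tau^{\eta/2-1}+N(d)^2\big)y\,d\tau .
\]
The weight is bounded in $L^1(0,T)$ uniformly in $\eps$. Gronwall's lemma and \eqref{eq:rest} yield
\begin{equation}\label{eq:all}
\sup_t\|v\|_{H^1}+\|w\|_{L^2(\Om_T)}+\|r\|_{L^2(0,T;V)}\le C\eps .
\end{equation}
For $\eps=0$, this shows that every weak solution equals $(u,s_0)$. For $\eps>0$, recall that $s-s_0=r+d$ and $\pt v=w+g$ with $|g|\le j_0|d|$. Then \eqref{eq:all} and Lemma~\ref{lem:layer} give \eqref{eq:rate} and \eqref{eq:rate2}.

Let $T^*$ be the supremum of the $T$ for which a regular solution with $u(0)=m^*$ exists on $[0,T]$. By Lemma~\ref{lem:ex}, $T^*>0$. By uniqueness, these solutions define a single map $m_0$ on $[0,T^*)$. \qed

\subsection{Proof of Theorem~\ref{thm:2}, part (iii)}
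Suppose that $T^*<\infty$ and that $u=m_0$ is uniformly continuous on $\Om\times[0,T^*)$. All constants below are uniform as $t\uparrow T^*$. By Lemma~\ref{lem:spin}, (P1), \eqref{eq:Hdiff} and \eqref{eq:Lip},
\[
\|h\|_6\le C,\qquad\|\pt h\|\le C(1+\|\du\|_{H^1}).
\]
Given $\delta>0$, choose a smooth finite partition of unity $(\chi_l)$ on $\overline\Om$, independent of $t$, such that $|u(t)-c_l(t)|\le\delta$ on $\Om\cap\operatorname{supp}\chi_l$ for suitable $c_l(t)\in\Sp$.

\step{Step 1 (A bound on $\du$).}
Put $I=\int_\Om|\nabla u|^2|\du|^2$. Testing \eqref{eq:G} with $\sum_l\chi_l|\du|^2(u-c_l)$ gives
\[
I\le C\delta\big(I+I^{1/2}\|\nabla\du\|+\|\du\|_3^3+\|\du\|_{H^1}^2\big)+C_\delta I^{1/2}\|\du\|.
\]
Testing it with the tangent field $|\du|\du$ gives $\alpha\|\du\|_3^3\le2I^{1/2}\|\nabla\du\|+C\|\du\|_{H^1}^2$. Hence, for small $\delta$,
\begin{equation}\label{eq:I}
I\le C\delta\|\nabla\du\|^2+C_\delta\|\du\|^2 .
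\end{equation}
Since $\du=F(t,u)$ is locally Lipschitz in $X$, we may differentiate \eqref{eq:G} in time:
\[
\alpha\pt\du+u\times\pt\du-\Delta\du=\pt h+\Lambda_u\du+(\pt\Lambda_u)u .
\]
Test with the tangent field $\alpha\du+u\times\du$. This gives
\[
\frac{1+\alpha^2}2\frac d{dt}\|\du\|^2+\alpha\|\nabla\du\|^2\le I^{1/2}\|\nabla\du\|+\alpha I+C\big(1+\|\du\|_{H^1}\big)\|\du\|.
\]
By \eqref{eq:I} and Gronwall's lemma, $\du\in L^\infty(T^*/2,T^*;L^2)\cap L^2(T^*/2,T^*;H^1)$. In particular, $u(t)$ converges in $H^1$, as well as uniformly, as $t\uparrow T^*$.

\step{Step 2 (Convergence in $Y$).}
The matrix $O(u)$ defined by $O(u)z=u\times z+(u\cdot z)u$ is orthogonal, and $O(u)\nabla u=u\times\nabla u$. By Definition~\ref{def:weak}(iii) and Step 1, $f:=\dv(O(u)\nabla u)$ is essentially bounded in $L^2$ near $T^*$. For $z\in Y$,
\begin{align*}
O(c_l)\Delta(\chi_lz)={}&\dv\big((O(c_l)-O(u))\nabla(\chi_lz)\big)+\chi_l\dv(O(u)\nabla z)\\
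&+\partial_i\chi_l\,O(u)\partial_iz+\dv\big(\nabla\chi_l\otimes O(u)z\big).
\end{align*}
Apply (P2) and absorb the first term by taking $\delta$ small. As $L^2\subset X$ and $H^1\subset L^p$, summation over $l$ gives
\begin{equation}\label{eq:ell}
\|z\|_Y\le C\big(\|\dv(O(u(t))\nabla z)\|_X+\|z\|_{H^1}\big).
\end{equation}
The embedding $L^2\subset X$ is compact, so we can choose $t_n\uparrow T^*$ such that $f(t_n)$ converges in $X$. By \eqref{eq:ell}, $u_n=u(t_n)$ is bounded in $Y$. Moreover,
\[
\dv\big(O(u_n)\nabla(u_n-u_k)\big)=f(t_n)-f(t_k)+\dv\big((O(u_k)-O(u_n))\nabla u_k\big)\to0\quad\text{in }X
\]
as $n,k\to\infty$. By \eqref{eq:ell} again, $u_n$ converges in $Y$ to some sphere-valued $u_*$.

Lemma~\ref{lem:ex} at $(T^*,u_*)$ now provides, for large $n$, a regular solution starting from $u_n$ at time $t_n$ and living beyond $T^*$. It agrees with $u$ on $[t_n,T^*)$ by the uniqueness proved in Section~\ref{sec:main}. So it extends $u$ as a regular solution, contradicting the definition of $T^*$. \qed

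\section{Optimality of the rate (proof of Theorem~\ref{thm:3})}\label{sec:5}

We keep the notation of Section~\ref{sec:main}, with $u=m_0$ and $m=m_\eps$.

\step{Step 1 (The linearized problem).}
Let $L'[z]$, $\Hs'z$ and $G'[z]$ denote the derivatives of $L_u$, $\Hs[u]$ and $G(u)$ at $u$ in the direction $z$. Then $\Hs'z=L_u^{-1}(\ell_{j_e,z}-L'[z]s_0)$. Since $N(s_0)\le C$, we have $\|\Hs'z\|_V\le C\|z\|_{H^1}$. Furthermore,
\begin{align*}
F'(t)z={}&\frac{\alpha\Delta z+\alpha|\nabla u|^2z+2\alpha(\nabla u:\nabla z)u-\dv(u\times\nabla z+z\times\nabla u)}{1+\alpha^2}\\
&+G'[z]h+G(u)\big(\mu_0\hd[z]+j_0\Hs'z\big).
\end{align*}
By \eqref{eq:reg}, $F'(t):H^1\to(H^1)^*$ is bounded uniformly in $t$. By \eqref{eq:small} and $\la u\times\nabla z,\nabla z\ra=0$, it satisfies $\la F'(t)z,z\ra\le C\|z\|^2$. Gronwall's lemma shows that \eqref{eq:m1} has at most one solution in $L^2(0,T;H^1)$.

\step{Step 2 (Passage to the limit).}
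By \eqref{eq:all} and Lemma~\ref{lem:layer}, $z_\eps=v/\eps$ is bounded in $L^\infty(0,T;H^1)$, and $\pt z_\eps=(w+g)/\eps$ is bounded in $L^1(0,T;L^2)$. By the Aubin--Lions--Simon lemma, along a subsequence $z_\eps\to z$ in $L^2(\Om_T)$ and weakly-$*$ in $L^\infty(0,T;H^1)$. We may also assume $r/\eps\rightharpoonup r_1$ in $L^2(0,T;V)$.

Divide \eqref{eq:r} by $\eps$ and test with smooth functions of compact support in time. We have $m\to u$ boundedly and in measure, $\sigma\to s_0$ in $L^2(0,T;V)$, and
\[
\eps^{-1}(A_m-A_u)=-\theta D_0(z_\eps\otimes m+u\otimes z_\eps).
\]
Using \eqref{eq:trace} for the boundary term, we find $L_ur_1=\ell_{j_e,z}-L'[z]s_0$. That is, $r_1=\Hs'z$.

Now subtract the equations \eqref{eq:LL} for $m$ and $u$ and divide by $\eps$. Test with $\psi\in C^\infty(\overline\Om\times[0,T])$ such that $\psi(T)=0$. Observe that
\begin{align*}
\eps^{-1}(m\times\nabla m-u\times\nabla u)&=z_\eps\times\nabla u+m\times\nabla z_\eps,\\
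\eps^{-1}(|\nabla m|^2m-|\nabla u|^2u)&=|\nabla u|^2z_\eps+2(\nabla u:\nabla z_\eps)m+\eps|\nabla z_\eps|^2m,\\
G(m)k-G(u)h&=(G(m)-G(u))k+G(u)\rho+j_0G(u)d .
\end{align*}
Since $k\to h$ in $L^2(\Om_T)$, the terms on the right-hand side of the equation other than $j_0G(u)d/\eps$ converge, in total, to $\int_0^T\la F'(t)z,\psi\ra$.

For the remaining term, extend $G(u)^\top\psi$ by zero and put $\xi=(L_u^\top)^{-1}G(u)^\top\psi$. By \eqref{eq:reg}, $\xi\in W^{1,1}(0,T;V)$, and $\xi(T)=0$. Since $L_ud=-\eps(\pt s_0+\pt d)$,
\[
\frac1\eps\int_0^T\la G(u)d,\psi\ra=-\int_0^T\la\pt s_0,\xi\ra+\la s^*-s_0(0),\xi(0)\ra+\int_0^T\la d,\pt\xi\ra .
\]
The last integral tends to zero, because $\|d(t)\|$ is bounded and tends to zero in measure. The first two terms produce the source and the initial value in \eqref{eq:m1}. So $z$ solves \eqref{eq:m1}, and by Step 1 the whole family converges.

By uniqueness, $m_1=0$ exactly when the source and the initial value vanish. For a unit vector $u$, $G(u)a=0$ is equivalent to $u\times a=0$. This gives \eqref{eq:zero}.

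\step{Step 3 (Nonvanishing).}
The first condition in \eqref{eq:zero} defines a closed affine subspace of data $s^*\in V$. It is proper, because $L_{m^*}^{-1}V$ is dense in $V$ and not every element of $V$ is parallel to $m^*$ on $\Om$. This proves (a).

For (b), choose a divergence-free $j\in C_c^\infty(\Om,\R^3)$ whose first component $j_1$ is not identically zero. Set
\[
j_e(t)=tj,\qquad s^*=0,\qquad m^*=(\sin\delta x_1,\,0,\,\cos\delta x_1).
\]
Then $s_0=tL_u^{-1}\ell_{j,u}$, so $s_0(0)=s^*$. By \eqref{eq:reg}, $\pt s_0(t)\to L_{m^*}^{-1}\ell_{j,m^*}$ in $V$ as $t\downarrow0$, outside a null set of times. Hence $m_1=0$ would imply
\begin{equation}\label{eq:contra}
m^*\times L_{m^*}^{-2}\ell_{j,m^*}=0\quad\text{in }\Om .
\end{equation}
Integration by parts gives $\ell_{j,m^*}=-\frac\beta2(j\cdot\nabla)m^*$. Therefore, as $\delta\to0$,
\[
\delta^{-1}L_{m^*}^{-2}\ell_{j,m^*}\to a:=L_{e_3}^{-2}f\quad\text{in }V,\qquad f=-\tfrac\beta2\,j_1e_1 .
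\]
The third component decouples in $L_{e_3}$, so $a\cdot e_3=0$. Also, $a$ does not vanish identically in $\Om$: otherwise locality of $L_{e_3}$, used twice, would give $f=0$ in $\Om$. Thus $e_3\times a\not\equiv0$ in $\Om$, and \eqref{eq:contra} fails for small $\delta>0$. \qed

\end{document}
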